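\documentclass[11pt]{article}
\usepackage{times}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SIGN}{\textup{\textsc{Sign}}}
\newcommand{\STAIR}{\textup{\textsc{Stair}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Communication complexity of exact linear programming\\ in the message-passing model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many bits $k$ sites must exchange to solve a linear program whose constraints are divided among them. The program has $d$ variables, $n\ge 3d$ constraints, and integer coefficients of $L\ge\log d$ bits.

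We prove that deciding feasibility takes $\Omega(\min\{n,kd\}\,dL)$ bits, for randomized protocols with any number of rounds. This settles the complexity up to a constant factor when $n=O(kd)$: it is optimal to send every constraint to one place. For $n\ge kd$ the bound is $\Omega(kd^2L)$, where the best earlier bound was $\tilde\Omega(kdL+d^2L)$.

For arbitrary $n$ we give a protocol that finds an exact optimum with $\tilde O(kd^{5/2}L+d^3L)$ bits, improving on $\tilde O(kd^3L)$. With many sites and many constraints, the ratio between the known upper and lower bounds thus falls from $d^2$ to $\sqrt d$, up to logarithmic factors.
\end{abstract}

\section{Introduction}\label{sec:intro}

The constraints of a large optimization problem often come from data that is stored on many machines. One can always move all the data to one machine and solve the problem there. For systems of linear equations and for approximate least squares this is known to be wasteful. Apart from a term that does not depend on the number of machines, each machine needs to exchange only about as many bits as there are in one row~\cite{VWW20,GLPSWY24}. This paper asks whether such savings are possible for linear programming.

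We work in the \emph{message-passing model}, in its usual \emph{coordinator} form. Each of $k\ge2$ sites $p^1,\dots,p^k$ has a private two-way link to a coordinator, who must announce the answer. Local computation is free, and the parties may use public and private coins. The cost of a protocol is the worst-case total number of bits sent over all links. On every input, the answer must be correct with probability at least $2/3$.

The input is a system of at most $n$ inequalities $\ip{a}{x}\le b$ in $d$ real variables, each held by one site. All entries of $a$ and $b$ are \emph{$L$-bit integers}, by which we mean integers of absolute value at most $2^L$. The \emph{feasibility problem} is to decide whether the system has a solution. In the \emph{optimization problem} the coordinator also holds a vector $c$ of $L$-bit integers. It must output a solution that maximizes $\ip{c}{x}$, or report that the program is infeasible or unbounded.

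Vempala, Wang and Woodruff~\cite{VWW20} asked for the communication complexity of this problem and determined it, up to logarithmic factors, for constant $d$. For general $d$, their work and that of Ghadiri et al.~\cite{GLPSWY24} left the cost per site anywhere between about $dL$ and $d^3L$ bits.

\subsection{Summary of results}\label{sec:results}

Our main result is a lower bound. Put $\sigma=\lceil(\log d)/L\rceil$, so that $\sigma=1$ in the usual case $L\ge\log d$.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that for all $d\ge d_0$, $k\ge2$, $L\ge1$ and $n\ge3d$, every randomized protocol for the feasibility problem has cost
$$\Omega\big(\min\{n,\,kd/\sigma\}\cdot dL\big).$$
In particular, if $L\ge\log d$ and $n\ge kd$, the cost is $\Omega(kd^2L)$.
\end{theorem}

Collecting all the constraints costs $O(ndL+k)$ bits. The term $k$ is also necessary. A protocol of cost at most $k/10$ contacts some site with probability at most $1/10$ on the empty input, so it cannot detect the constraint $0\le-1$ at that site. This gives a tight bound.

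\begin{corollary}\label{cor:tight}
For $d\ge d_0$ and $3d\le n=O(kd/\sigma)$, the randomized communication complexity of both the feasibility problem and the optimization problem is $\Theta(ndL+k)$.
\end{corollary}

Thus, when each site holds $d$ constraints, inequalities cost $\tilde\Theta(kd^2L)$ bits, whereas equations cost $\tilde O(kd+d^2L)$ bits~\cite{VWW20}. The theorem also shows that the bound $\tilde O(kd^{3/2}L+d^2L)$, which \cite{GLPSWY24} achieve for approximate solutions of well-conditioned programs, cannot hold for exact solutions of arbitrary programs.

Section~\ref{sec:up} treats larger $n$. There we solve the optimization problem with $\tilde O(kd^{5/2}L+d^3L)$ bits. We do not close the gap in this regime. For $k\ge\sqrt d$ and $n$ much larger than $kd$, our two bounds differ by up to $\sqrt d$, apart from logarithmic factors.

The lower bound builds on the method that Huang, Radunovi\'c, Vojnovi\'c and Zhang~\cite{HRVZ17} developed for approximate matching. They draw a hidden variable and give the sites inputs that are independent given that variable. Each site then faces many instances of a two-party problem against the rest of the system. The information needed for these instances is added up over the instances and, link by link, over the sites.

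In our construction the hidden variable is a vertex. A constraint carries about $dL$ bits, but a vertex can carry $d^2L$ bits, because each of its coordinates can have $\Theta(d)$ digits of $L$ bits. We give every site $\Theta(d)$ constraints that pass the vertex at geometrically decreasing distances. Whether the $j$th constraint holds depends on an inner product with the $j$th digits of the vertex, and checking it takes $\Omega(dL)$ bits of information. Unlike the instances in \cite{HRVZ17}, these checks are not independent: a constraint that passes so close to the vertex tells its owner something about all the earlier digits. We prove a direct-sum theorem that tolerates this triangular pattern of side information.

The upper bound starts from Clarkson's reweighting algorithm~\cite{Cla95}, which tests $\tilde O(d)$ points against all the constraints. Sending a vertex each time costs $d^2L$ bits per site. We test interior points instead, chosen from a list that all parties know, and name each with $\tilde O(d^{3/2}L)$ bits. A volume argument shows that only $O(\sqrt d)$ lists are needed.

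\subsection{Related work}

Vempala, Wang and Woodruff~\cite{VWW20} proved an upper bound of $\tilde O(kd^3L)$ and a lower bound of $\tilde\Omega(d^2L+kd)$ for the optimization problem. They also gave an $\tilde O(kd^2L+d^4L)$ bound for randomly perturbed inputs. For \emph{deterministic} protocols they proved an $\Omega(kd^2L)$ bound that holds already for equations. It rests on equality testing, which randomization makes easy. Assadi, Karpov and Zhang~\cite{AKZ19} studied trade-offs between rounds and communication in low dimension. Both papers implement Clarkson's algorithm in the coordinator model.

The closest lower bound is that of Ghadiri et al.~\cite{GLPSWY24}. Under a restriction on the number of rounds, they showed that feasibility requires $\tilde\Omega(kdL)$ bits with $O(k+d)$ constraints. They reduce from a high-precision inner product problem, which they analyze by the spherical Radon transform. The problem \SIGN\ below is an integer counterpart of theirs, and we bound its information cost for any number of rounds. Testing whether an integer inner product \emph{equals} a given value is much cheaper, since one can hash modulo a prime; see \cite{GHRS26}.

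Braverman, Kol, Moran and Saxena~\cite{BKMS19} studied two-party feasibility with constraints from an arbitrary known universe $U$. They proved an upper bound of $\tilde O(d^2\log|U|)$, and a lower bound of $\Omega(d\log(|U|/d))$ for a suitably chosen $U$.

Several of our tools come from earlier work. Symmetrization is due to Phillips, Verbin and Zhang~\cite{PVZ12}, and per-link information costs were also used by Braverman et al.~\cite{BEOPV13}. Measuring information on inputs that all have the same answer goes back to Bar-Yossef et al.~\cite{BJKS04}. Our passage from low information to large rectangles is in the spirit of \cite{BW12,KLLRX12}. The split between public and private sampling in our direct sum adapts that of Barak et al.~\cite{BBCR10}. Lemma~\ref{lem:minor} is a classical estimate from the circle method~\cite{Vau97}, which we prove for completeness.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation and collects standard facts. Section~\ref{sec:lb} proves Theorem~\ref{thm:main}, passing from one constraint to one site and then to $k$ sites. Section~\ref{sec:up} gives the protocol, and Section~\ref{sec:conc} says what remains open.

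\section{Preliminaries}\label{sec:prelim}

\subsection{Basic facts and notation}

We write $[q]=\{1,\dots,q\}$, and $\log$ has base $2$. The symbols $\tilde O$, $\tilde\Omega$ and $\tilde\Theta$ hide factors polylogarithmic in $kndL$. For real $\xi$, let $e(\xi)=e^{2\pi i\xi}$, and let $\|\xi\|$ be the distance from $\xi$ to the nearest integer. Summing a geometric series over any $M$ consecutive integers $u$ gives
\begin{equation}\label{eq:geom}
\Big|\sum_u e(\xi u)\Big|\le\min\Big\{M,\frac1{2\|\xi\|}\Big\}.
\end{equation}

A \emph{convex body} is a compact convex set of positive volume. The upper bound uses two geometric facts.

\begin{lemma}[Nasz\'odi~\cite{Nas16}]\label{lem:helly}
There is a number $\kappa_D=O(e^DD^{2D})$ with the following property. If a convex body $Q\subset\R^D$ is an intersection of halfspaces, then at most $2D$ of these halfspaces have an intersection of volume at most $\kappa_D\vol Q$.
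\end{lemma}

\begin{lemma}\label{lem:net}
Let $C\subset\R^D$ be a convex body and let $0<\delta\le1/2$. There is a set of $2^{O(\log(1/\delta)+D\log D)}$ points that meets every convex body $Q\subseteq C$ with $\vol Q\ge\delta\vol C$.
\end{lemma}

\begin{proof}
By John's theorem, $Q$ contains an ellipsoid of volume at least $D^{-D}\vol Q$. Ellipsoids have VC dimension $O(D^2)$. So the uniform measure on $C$ has an $\varepsilon$-net for ellipsoids of size $O(D^2\varepsilon^{-1}\log(1/\varepsilon))$. Take $\varepsilon=\delta D^{-D}$. See \cite{Mat02} for these three facts.
\end{proof}

\subsection{Information theory}

We use $H(\cdot)$ for entropy and $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. All random variables are discrete. Besides the chain rule and the data processing inequality, we need one tail bound.

\begin{lemma}\label{lem:tail}
For random variables $U$ and $V$, let $\iota(u,v)=\log\big(\Pr[V=v\mid U=u]/\Pr[V=v]\big)$. Then
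$$\Pr\big[\iota(U,V)>100(I(U;V)+1)\big]\le1/100.$$
\end{lemma}

\begin{proof}
The mean of $\iota(U,V)$ is $I(U;V)$. Its negative part has mean at most $1$, because $z\log(1/z)\le1$ for $0<z\le1$. Apply Markov's inequality to its positive part.
\end{proof}

\subsection{Information complexity and the coordinator model}

The \emph{transcript} $\Pi$ of a two-party protocol consists of its public coins, its messages and its output. We use the same letter for the protocol. If Alice holds $\alpha$ and Bob holds $x$, then
\begin{equation}\label{eq:rect}
\Pr[\Pi=\pi\mid\alpha,x]=p_\pi(\alpha)\,q_\pi(x)
\end{equation}
for some nonnegative functions $p_\pi$ and $q_\pi$. This is the usual rectangle property~\cite{BJKS04}. The \emph{information cost} of $\Pi$ under an input distribution is $I(\alpha,x;\Pi)$.

In the coordinator model, a site speaks only in reply to the coordinator. Its replies depend only on its input, the coins available to it and the history of its own link. Messages are self-delimiting. Let $\Pi^i$ be the string of bits sent over the link of $p^i$. Binary strings have a prefix-free encoding that takes length $s$ to length $2s+1$. Hence, under any input distribution,
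\begin{equation}\label{eq:link}
H(\Pi^i)\le2\,\E|\Pi^i|+1 .
\end{equation}
The cost of the protocol is at least $\sum_i\E|\Pi^i|$.

\section{Lower Bound}\label{sec:lb}

In the hard instance, one site holds equations that determine a single point, and the other sites hold inequalities that this point satisfies. The system is therefore always feasible. A small change in any one inequality would make it infeasible, and a correct protocol has to rule out every such change. We bound the information needed to do so for one inequality in Section~\ref{sec:sign} and for one site in Section~\ref{sec:stair}. Section~\ref{sec:proof} sums over the sites.

Throughout this section, $t\ge400$ and $K\ge\max\{t,2^{18}\}$ are integers, and
$$M=K^5,\qquad \mathcal T=\{-M,\dots,tM^2+M\},\qquad N=|\mathcal T|\le2KM^2=2K^{11}.$$
We make no attempt to optimize constants.

\subsection{The two-party \SIGN\ problem}\label{sec:sign}

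Alice holds $\alpha=(a,\theta)\in[M]^t\times\mathcal T$ and Bob holds $x\in[M]^t$. They must accept if and only if $\ip ax\le\theta$. We use three input distributions. In each of them, $a$ and $x$ are independent and uniform.
\begin{enumerate}
\item[$\nu$:] Draw $u$ uniformly from $\{0,\dots,M-1\}$ and set $\theta=\ip ax+u$. These inputs must be accepted.
\item[$\mu$:] Draw $u$ in the same way and set $\theta=\ip ax+u-M$. These inputs must be rejected.
\item[$\lambda$:] Draw $\theta$ uniformly from $\mathcal T$. This is a product distribution.
\end{enumerate}
The inner product ranges over about $tM^2$ values. A slack of order $M$ is too small to be found from a few leading bits of $x$, and too large to be found from a few trailing bits. The next two lemmas show that no large rectangle finds it either.

Call $\xi\in[0,1)$ \emph{major} if $\|q\xi\|\le K/M^2$ for some $q\in[K]$, and \emph{minor} otherwise.

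\begin{lemma}\label{lem:minor}
If $\xi$ is minor, the matrix $G=(e(\xi yz))_{y,z\in[M]}$ has operator norm at most $MK^{-1/4}$.
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem there are coprime integers $r,q$ with $1\le q\le M^2/K$ and $|q\xi-r|\le K/M^2$. Since $\xi$ is minor, $q>K$. Also $|\xi-r/q|\le1/q^2$. So every integer $h$ with $0<|h|\le q/2$ satisfies
$$\|h\xi\|\ge\frac1q-\frac{|h|}{q^2}\ge\frac1{2q}.$$

The squared norm of $G$ is at most the largest absolute row sum of $GG^*$. By \eqref{eq:geom}, such a sum is at most $\sum_h\min\{M,1/(2\|h\xi\|)\}$, where $h$ runs over $M$ consecutive integers. Split these integers into at most $2M/q+1$ intervals, each with at most $\lfloor q/2\rfloor+1$ elements. Within an interval, the points $h\xi$ are at least $1/(2q)$ apart modulo $1$. On each side of $0$, the nearest point contributes at most $M$, and the $j$th point after it contributes at most $q/j$. The row sum is therefore at most
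$$\Big(\frac{2M}q+1\Big)\big(2M+2q(1+\ln M)\big)\le\frac{M^2}K(12+30\ln K)\le\frac{M^2}{\sqrt K},$$
where we used $K<q\le M^2/K$ and $K\ge2^{18}$.
\end{proof}

\begin{lemma}\label{lem:mix}
For all nonnegative functions $f(\alpha)$ and $g(x)$,
$$\big|\E_\nu[fg]-\E_\mu[fg]\big|\le\frac{26}K\,\E_\lambda[f]\,\E_\lambda[g]+4K^{11-t/4}\,\max f\,\max g .$$
\end{lemma}

\begin{proof}
Let $\rho(u)=1/M$ for $u\in\{0,\dots,M-1\}$ and $\rho(u)=0$ for all other integers. Put $\psi(u)=\rho(u)-\rho(u+M)$. Its Fourier transform is
$$\hat\psi(\xi)=\sum_u\psi(u)e(-\xi u)=\hat\rho(\xi)\big(1-e(M\xi)\big).$$
By Fourier inversion,
$$\E_\nu[fg]-\E_\mu[fg]=N\,\E_\lambda\big[fg\,\psi(\theta-\ip ax)\big]=N\int_0^1\hat\psi(\xi)\,S(\xi)\,d\xi,$$
where $S(\xi)=\E_\lambda\big[fg\;e(\xi\theta-\xi\ip ax)\big]$.

Suppose that $\xi$ is major, say $|q\xi-r|\le K/M^2$ with $q\in[K]$ and $r$ an integer. If $q$ divides $r$, then $\|\xi\|\le K/M^2$, and so $|1-e(M\xi)|\le2\pi K/M$. Otherwise $\|\xi\|\ge1/(2K)$, and so $|\hat\rho(\xi)|\le K/M$ by \eqref{eq:geom}. In both cases $|\hat\psi(\xi)|\le2\pi K/M$. The major points have total measure at most $2K^2/M^2$, and $|S(\xi)|\le\E_\lambda[f]\,\E_\lambda[g]$. Their contribution is thus at most
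$$2KM^2\cdot\frac{2K^2}{M^2}\cdot\frac{2\pi K}M\;\E_\lambda[f]\,\E_\lambda[g]=\frac{8\pi}K\,\E_\lambda[f]\,\E_\lambda[g].$$

Suppose now that $\xi$ is minor. The matrix $(e(-\xi\ip ax))_{a,x}$ is the $t$th tensor power of $\overline G$, so its norm is at most $M^tK^{-t/4}$ by Lemma~\ref{lem:minor}. For each $\theta$, the vectors $f(\cdot,\theta)$ and $g$ have Euclidean norms at most $M^{t/2}\max f$ and $M^{t/2}\max g$. Hence $|S(\xi)|\le K^{-t/4}\max f\max g$. Since $|\hat\psi|\le2$ and $N\le2K^{11}$, the minor points contribute at most the second term of the bound.
\end{proof}

\begin{theorem}\label{thm:sign}
Let $\Pi$ be a protocol that accepts with probability at least $2/3$ under $\nu$ and at most $1/3$ under $\mu$. Then its information cost under $\nu$ is at least $(t\log K)/4000$.
\end{theorem}

\begin{proof}
Let $I$ be the information cost, and suppose that $I<(t\log K)/4000$. Since $t\log K\ge7200$, we have $100(I+1)\le(t\log K)/20$.

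Discard the transcripts that have probability zero on every input. Normalizing \eqref{eq:rect}, write
$$\Pr[\Pi=\pi\mid\alpha,x]=w(\pi)f_\pi(\alpha)g_\pi(x),\qquad\E_\lambda[f_\pi]=\E_\lambda[g_\pi]=1 .$$
Then $w$ is the distribution of the transcript under $\lambda$. We have $\nu\le N\lambda$ pointwise. It follows that $\Pr_\nu[\Pi=\pi]\le Nw(\pi)$. So by Lemma~\ref{lem:tail}, with probability at least $0.99$ under $\nu$,
$$f_\Pi(\alpha)\,g_\Pi(x)\le NK^{t/20}.$$
It also follows that, for $\eta=1/(100N)$,
$$\Pr_\nu[f_\Pi(\alpha)<\eta]\le N\sum_\pi w(\pi)\,\E_\lambda\big[f_\pi g_\pi\mathbf 1\{f_\pi<\eta\}\big]\le N\eta=0.01,$$
and the same holds for $g_\Pi(x)$. So with probability at least $0.97$ under $\nu$, both $f_\Pi(\alpha)$ and $g_\Pi(x)$ are at most
$$\Lambda:=100N^2K^{t/20}\le K^{23+t/20}.$$

Let $f'_\pi$ and $g'_\pi$ be $f_\pi$ and $g_\pi$ with all values above $\Lambda$ replaced by zero. By Lemma~\ref{lem:mix} and $t\ge400$,
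$$\E_\nu[f'_\pi g'_\pi]-\E_\mu[f'_\pi g'_\pi]\le\frac{26}K+4K^{57-3t/20}\le\frac{27}K .$$
Summing over the accepting transcripts gives
$$\Pr_\mu[\text{accept}]\ge\sum_{\pi\text{ accepts}}w(\pi)\,\E_\mu[f'_\pi g'_\pi]
\ge\sum_{\pi\text{ accepts}}w(\pi)\,\E_\nu[f'_\pi g'_\pi]-\frac{27}K
\ge\frac23-0.03-\frac{27}K>\frac13 ,$$
a contradiction.
\end{proof}

\subsection{The two-party \STAIR\ problem}\label{sec:stair}

This problem consists of $m$ instances of \SIGN\ with a staircase of side information. Bob holds $X=(x_1,\dots,x_m)$, where each $x_j\in[M]^t$. Alice holds vectors $A=(a_1,\dots,a_m)$ in $[M]^t$, thresholds $\theta_1,\dots,\theta_m\in\mathcal T$, and \emph{hints} $z_{jl}$ for $1\le l<j\le m$. The input is \emph{valid} if $z_{jl}=\ip{a_j}{x_l}$ for all $l<j$. On a valid input, the players must accept if and only if $\ip{a_j}{x_j}\le\theta_j$ for every $j$.

Let $\nu_m$ be the distribution on valid inputs under which the triples $(a_j,\theta_j,x_j)$ are independent samples from $\nu$.

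\begin{theorem}\label{thm:stair}
Let $1\le m\le t/200000$. Let $\Pi$ be a protocol for \STAIR\ with error at most $1/3$ on every valid input. Then, under $\nu_m$,
$$I(A,X;\Pi)\ge\frac{mt\log K}{16000}.$$
\end{theorem}

\begin{proof}
Extend the notation by $z_{jj}=\ip{a_j}{x_j}$, and let $Z=(z_{il})_{l\le i}$. For $j\in[m]$ define
$$C_j=\big(x_{<j},\ a_{>j},\ (z_{il})_{j<l\le i}\big),\qquad W_j=(z_{ij})_{i>j}.$$
Under $\nu_m$, the variable $C_j$ is independent of $(a_j,\theta_j,x_j)$.

We define a protocol $\Pi_j$ for \SIGN. The players place their input in position $j$ and proceed as follows.
\begin{enumerate}
\item They sample $C_j$ with public coins.
\item Bob privately samples $x_{>j}$ conditioned on $C_j$. He computes $W_j$ from $a_{>j}$ and $x_j$ and sends it to Alice.
\item Alice privately samples $a_{<j}$. She now knows every entry of $Z$ except $z_{jj}$: she computes the columns $l<j$ from $A$ and $x_{<j}$, the rest of column $j$ is $W_j$, and the columns $l>j$ are part of $C_j$. For each $i\ne j$ she sets $\theta_i=z_{ii}+u_i$, with $u_i$ private and uniform in $\{0,\dots,M-1\}$.
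\item They run $\Pi$ and return its answer.
\end{enumerate}
The input of $\Pi$ is valid, and all its positions other than $j$ are satisfied. So $\Pi_j$ solves \SIGN\ with error at most $1/3$. Its transcript is $(C_j,W_j,\Pi)$. If its input has distribution $\nu$, then the input of $\Pi$ has distribution $\nu_m$.

We have $H(W_j)\le(m-1)\log N$ and $H(\theta_j)\le\log N$. Theorem~\ref{thm:sign} and the chain rule give
\begin{equation}\label{eq:level}
\frac{t\log K}{4000}\le I(a_j,\theta_j,x_j;C_j,W_j,\Pi)\le m\log N+I(a_j;\Pi\mid C_j,W_j)+I(x_j;\Pi\mid C_j,W_j,a_j).
\end{equation}

We bound the last two terms separately. The pair $(C_j,W_j)$ is a function of $(X,a_{>j})$, which is independent of $a_j$. Therefore
\begin{equation}\label{eq:alice}
I(a_j;\Pi\mid C_j,W_j)\le I(a_j;\Pi,X,a_{>j})=I(a_j;\Pi\mid X,a_{>j}).
\end{equation}
Next put $E_j=(C_j,W_j,a_j)$. The vectors $a_{<j}$ are independent of $(x_j,E_j)$. The tuples $(E_j,a_{<j},z_{jj})$ and $(x_{<j},A,Z)$ determine each other. Therefore
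\begin{equation}\label{eq:bob}
I(x_j;\Pi\mid E_j)\le I(x_j;a_{<j},z_{jj},\Pi\mid E_j)\le\log N+I(x_j;\Pi\mid x_{<j},A,Z).
\end{equation}

Substitute \eqref{eq:alice} and \eqref{eq:bob} into \eqref{eq:level} and sum over $j$. By the chain rule,
$$\frac{mt\log K}{4000}\le m(m+1)\log N+I(A;\Pi\mid X)+I(X;\Pi\mid A,Z).$$
Each of the two information terms is at most $I(A,X;\Pi)$, since $Z$ is a function of $(A,X)$. Finally,
$$m(m+1)\log N\le24m^2\log K\le\frac{mt\log K}{8000},$$
and the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Set
$$K=2^{\sigma L},\qquad t=\Big\lfloor\frac d{26\sigma}\Big\rfloor,\qquad m=\Big\lfloor\frac t{200000}\Big\rfloor,\qquad r=\min\Big\{k-1,\Big\lfloor\frac{n-2d}m\Big\rfloor\Big\}.$$
We have $K\ge d$ and $\sigma\le\lceil\log d\rceil$. So for $d\ge d_0$ the standing assumptions on $t$ and $K$ hold, and $m,r\ge1$. Since $n-2d\ge n/3$, we also have
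\begin{equation}\label{eq:params}
t\log K=\Omega(dL),\qquad rm\ge\min\{km/2,\,n/6\}=\Omega(\min\{n,\,kd/\sigma\}).
\end{equation}

\paragraph{Input reduction.} Let $B=K^{12}$. We turn a valid input of \STAIR\ into a system in the variables $v\in\R^t$ and $y\in\R^m$. Bob's input becomes the equations
\begin{equation}\label{eq:pin}
By_1=1,\qquad By_{l+1}=y_l\quad(l<m),\qquad v=\sum_{l=1}^my_lx_l .
\end{equation}
Alice's input becomes the $m$ inequalities
\begin{equation}\label{eq:ineq}
2\ip{a_j}v\le2\sum_{l<j}z_{jl}\,y_l+(2\theta_j+1)\,y_j\qquad(j\in[m]).
\end{equation}

\begin{lemma}\label{lem:encode}
The system \eqref{eq:pin} has a unique solution. This solution satisfies the $j$th inequality of \eqref{eq:ineq} if and only if $\ip{a_j}{x_j}\le\theta_j$.
\end{lemma}

\begin{proof}
The solution is $y_l=B^{-l}$ and $v=\sum_lB^{-l}x_l$. Substitute it into the $j$th inequality. The hints cancel the terms with $l<j$. After multiplying by $B^j/2$, the inequality reads
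$$\ip{a_j}{x_j}+\sum_{l>j}B^{j-l}\ip{a_j}{x_l}\le\theta_j+\frac12 .$$
The sum is nonnegative and at most $tM^2/(B-1)<1/2$. Both $\ip{a_j}{x_j}$ and $\theta_j$ are integers, and the claim follows.
\end{proof}

The coefficients of \eqref{eq:pin} and \eqref{eq:ineq} have absolute value at most $B=2^{12\sigma L}$. We shorten them as follows. For each variable $w=w^{(0)}$, introduce copies $w^{(1)},\dots,w^{(12\sigma)}$ and give Bob the equations $w^{(i+1)}=2^Lw^{(i)}$. Expanding a coefficient of $w$ in base $2^L$ turns its term into an $L$-bit combination of $w^{(0)},\dots,w^{(12\sigma)}$.

There are now $(12\sigma+1)(t+m)\le d$ variables. Add variables to bring the number to $d$, and let Bob set each of them to zero. Bob then holds $d$ equations, written as $2d$ inequalities, and Alice holds $m$ inequalities.

The hard distribution $\phi$ for $k$ sites is the following. Draw $X$ uniformly and give Bob's constraints to $p^k$. Then, independently for each $i\in[r]$, draw an input for Alice from $\nu_m$ conditioned on $X$, and give its inequalities to $p^i$. The other sites hold nothing. The number of constraints is $2d+rm\le n$.

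\paragraph{Protocol $\mathcal P_i$.} Let $\mathcal P$ be a protocol for feasibility, with public coins $R$. For each $i\in[r]$ we obtain a protocol $\mathcal P_i$ for \STAIR.
\begin{enumerate}
\item Alice plays site $p^i$, with the inequalities built from her input.
\item Bob plays the coordinator and all the other sites. He gives $p^k$ the equations built from $X$. For each $i'\in[r]\setminus\{i\}$, he privately samples the input of $p^{i'}$ given $X$, as in $\phi$.
\item They run $\mathcal P$, exchanging only the messages on the link of $p^i$. Bob announces the coordinator's answer.
\end{enumerate}

\paragraph{Correctness.} By Lemma~\ref{lem:encode}, the unique solution of Bob's equations satisfies all the inequalities that Bob sampled. The whole system is therefore feasible if and only if this point satisfies Alice's inequalities. By the same lemma, that happens exactly when the input of \STAIR\ should be accepted. So $\mathcal P_i$ has error at most $1/3$ on every valid input.

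\paragraph{Information cost.} If the input of $\mathcal P_i$ has distribution $\nu_m$, then the input of $\mathcal P$ has distribution $\phi$, whichever $i$ we chose. The transcript of $\mathcal P_i$ consists of $R$, the string $\Pi^i$ and one output bit, and $R$ is independent of the input. Theorem~\ref{thm:stair} and \eqref{eq:link} give
$$\frac{mt\log K}{16000}\le H(\Pi^i)+1\le2\,\E_\phi|\Pi^i|+2\qquad\text{for every }i\in[r].$$
The left side is larger than $4$. Summing over the links and using \eqref{eq:params}, we find that the cost of $\mathcal P$ is at least
$$\sum_{i=1}^r\E_\phi|\Pi^i|\ge\frac{rmt\log K}{64000}=\Omega\big(\min\{n,\,kd/\sigma\}\cdot dL\big).$$
This proves Theorem~\ref{thm:main}. \qed

\section{Upper Bound}\label{sec:up}

We now solve the optimization problem for arbitrary $n\ge2$. The notation of Section~\ref{sec:lb} is no longer in force. Put $D=d+1$ and $\ell=L+\lceil\log(nd)\rceil$.

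\paragraph{Normalization.} We first pass to a program with a full-dimensional feasible region and a unique optimum. The number $\Delta=D!\,2^{LD}$ bounds every determinant of order at most $D$ with $L$-bit entries. By Cramer's rule, a feasible program has a solution in $[-\Delta,\Delta]^d$, and it has an optimal solution there if its optimum is finite.

Add a variable $z$, and replace each constraint $\ip ax\le b$ by $\ip ax-z\le b$. Restrict $u=(x,z)$ to the box
$$\mathcal B=[-\Delta,\Delta]^d\times[0,z_0+1],\qquad z_0=2^L(d\Delta+1).$$
For a set $S$ of the new constraints, let $P(S)$ be the set of points of $\mathcal B$ that satisfy $S$. It contains all points of $\mathcal B$ with $z\ge z_0$, so $\vol P(S)\ge1$.

Call a point of $\mathcal B$ a \emph{vertex} if it is a vertex of some $P(S)$. There are at most $(n+2D)^D$ vertices. The coordinates of each vertex have a common denominator of at most $\Delta$. So the values of an integer linear form at two vertices are either equal or at least $\Delta^{-2}$ apart.

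The coordinator draws $c'$ uniformly from $[100(n+2D)^{2D}]^D$. By a union bound over pairs, $\ip{c'}u$ takes distinct values at all vertices with probability at least $0.99$. Assume from now on that it does. Fix an integer $W=2^{O(d\ell)}$ that bounds the variation of $\ip cx$ and of $\ip{c'}u$ on $\mathcal B$, for all possible $c$ and $c'$. Define
$$f(u)=-\Gamma^2z+\Gamma\ip cx+\ip{c'}u,\qquad\Gamma=3W\Delta^2 .$$
This form orders the vertices lexicographically by $(-z,\ip cx,\ip{c'}u)$. Its variation on $\mathcal B$ is at most a fixed integer $F=2^{O(d\ell)}$.

Let $u^*=(x^*,z^*)$ maximize $f$ over $\mathcal B$ subject to all the constraints, and let $v^*=f(u^*)$. The original program is feasible if and only if $z^*=0$. If it is feasible and bounded, then $x^*$ is optimal. A feasible program is unbounded if and only if some $x$ has $\ip cx\ge1$ and $\ip ax\le0$ for all its rows $a$. A second run of the protocol decides this. It therefore suffices to find $u^*$.

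Write $v(S)=\max_{u\in P(S)}f(u)$, and define the \emph{cap}
$$Q(S,\gamma)=\{u\in P(S):f(u)\ge v(S)-\gamma\}.$$
For $\gamma>0$ it is a convex body. The algorithm tests points of such caps. A thin cap is expensive to name a point in, and a thick cap may contain points with $f\le v^*$, which need not make progress. The right thickness depends on the unknown value $v^*$, so the algorithm adjusts it up and down.

\paragraph{Parameters.} Let
$$\beta=2^{\lceil\sqrt d\rceil\ell},\qquad\gamma_h=2F\beta^{-h},\qquad\omega=\lceil\sqrt d\log(2n)\rceil,\qquad\delta=\frac1{\kappa_D\,\beta^{5D}} .$$
Let $h_0$ be the least integer with $\gamma_{h_0}<\Delta^{-2}$. Put
$$U=\frac{D\log(2n)}\omega,\qquad G=\frac{\log\vol\mathcal B}{D\log\beta},\qquad J=\lceil4U+3h_0+2G\rceil+1 .$$
Each of $h_0$, $U$, $G$ and $J$ is $O(\sqrt d)$. Finally, let
$$\varepsilon=\frac1{J\omega},\qquad p=\min\Big\{1,\frac{D\ln(n+1)+5}{\varepsilon n}\Big\}.$$
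For every polytope $C\subset\R^D$ of positive volume, the parties agree in advance on a list $\mathcal N(C)$ of points as in Lemma~\ref{lem:net}, with the above $\delta$. An index into this list takes $O(d^{3/2}\ell)$ bits.

\paragraph{Algorithm.} Every constraint starts with one \emph{ticket}. Each ticket, including the initial ones, is marked independently with probability $p$ when it is created. As soon as a constraint has a marked ticket, its site sends it to the coordinator. Let $S$ be the growing set of constraints that the coordinator has received. The protocol gives up if $|S|$ exceeds $200pn$.

The coordinator keeps a \emph{level} $h$, initially $0$, and runs $J$ phases of the following form.
\begin{enumerate}
\item It applies Lemma~\ref{lem:helly} to the halfspaces that define $Q(S,\gamma_h)$, and sends the chosen halfspaces to all sites. Let $C$ be their intersection.
\item It performs up to $\omega$ rounds. If $\mathcal N(C)$ has no point in the current cap $Q(S,\gamma_{h+2})$, the phase \emph{fails} and no further round is performed. Otherwise the coordinator announces the index of such a point to all sites. Every constraint that the point violates doubles its number of tickets, and $S$ is updated.
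\item If all $\omega$ rounds were completed, the phase \emph{succeeds} and $h$ becomes $h+1$. If the phase failed, $h$ becomes $\max\{h-1,0\}$.
\end{enumerate}
After the last phase, the coordinator returns the maximizer of $f$ over $P(S)$.

Consider the cost. In Step~1, a halfspace that comes from a constraint or from $\mathcal B$ takes $O(d\ell)$ bits. The one halfspace that comes from $f$ takes $O(d^2\ell)$ bits, because $h\le J=O(\sqrt d)$. Apart from the constraints sent to the coordinator, each link therefore carries
$$J\cdot O(d^2\ell+\omega d^{3/2}\ell)=O(d^{5/2}\ell\log n)$$
bits. The coordinator receives $O(pn)=O(d^2\log^2n)$ constraints in all, each of $O(dL)$ bits.

\paragraph{Correctness of the algorithm.} We begin with the sampling, which is a form of Clarkson's argument.

\begin{lemma}\label{lem:tickets}
With probability at least $0.98$, there are never more than $2n$ tickets and the protocol does not give up.
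\end{lemma}

\begin{proof}
Consider the sets of constraints that arise as the violated set of a point of $\R^D$. By the usual bound on the number of cells of a hyperplane arrangement, there are at most $(n+1)^D$ of them. Fix one such set $V$ and list its tickets in order of creation. The probability that $V$ obtains $\lfloor\varepsilon n\rfloor+1$ tickets and that none of these is marked is at most
$$(1-p)^{\lfloor\varepsilon n\rfloor+1}\le e^{-5}(n+1)^{-D}.$$
With probability at least $0.99$, this happens for no $V$.

An announced point lies in $P(S)$, so its violated set has no marked ticket. Hence each round creates at most $\varepsilon n$ tickets, and the total stays at most $n+J\omega\varepsilon n=2n$. By Markov's inequality, more than $200pn$ of the first $2n$ tickets are marked with probability at most $0.01$.
\end{proof}

\begin{lemma}\label{lem:progress}
On the event of Lemma~\ref{lem:tickets}, we have $v(S)=v^*$ after $J$ phases.
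\end{lemma}

\begin{proof}
The gap $g=v(S)-v^*$ is nonnegative and never increases. Suppose that it is still positive at the end. Then $g\ge\Delta^{-2}$ throughout. We show that fewer than $J$ phases can have taken place.

Call a successful phase \emph{productive} if all its announced points have $f>v^*$, and \emph{idle} otherwise. Call level $h$ \emph{safe} once $g\le\gamma_h/2$. Level $0$ is always safe, and a safe level stays safe. Call a failed phase safe or unsafe according to whether its level was safe when the phase began. Let $n_1,n_2,n_3,n_4$ count the productive phases, idle phases, unsafe failures and safe failures, in this order.

\emph{Productive phases.} By linear programming duality, some set of at most $D$ constraints implies $f\le v^*$ on $\mathcal B$. Every announced point with $f>v^*$ doubles the tickets of one of them. No constraint doubles more than $\log(2n)$ times. Hence $n_1\omega\le D\log(2n)$, that is, $n_1\le U$.

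\emph{Idle phases.} An idle phase at level $h$ announces a point $u$ with $v(S)-\gamma_{h+2}\le f(u)\le v^*$. So $g\le\gamma_{h+2}$ from then on. It follows that $h<h_0$ and that level $h+1$ is now safe. Between two idle phases at level $h$ there must be a failure at level $h+1$, and this failure is safe. Hence $n_2\le h_0+n_4$.

\emph{Unsafe failures.} An unsafe failure occurs at a level $h\ge1$. Match it with the most recent success at level $h-1$. Different failures are matched with different successes. The matched success was not idle, since otherwise level $h$ would be safe. Hence $n_3\le n_1$.

\emph{Safe failures.} Define
$$T(S,h)=\{u\in P(S):f(u)\ge v^*-\gamma_h\},\qquad\Phi=h+\frac{\log\vol T(S,h)}{D\log\beta}.$$
Shrinking $T(S,h-1)$ towards $u^*$ by the factor $\beta$ gives a subset of $T(S,h)$. So $\vol T(S,h-1)\le\beta^D\vol T(S,h)$, and lowering $h$ never increases $\Phi$. Since $T(S,0)=P(S)$ has volume at least $1$, this also shows that $\Phi\ge0$. Initially $\Phi\le G$. Enlarging $S$ never increases $\Phi$, and raising $h$ by one increases it by at most $1$.

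Consider a safe failure at level $h$. Let $S_0$ and $S_1$ be the values of $S$ when the phase begins and when it fails. Then $v^*\le v(S_1)\le v(S_0)\le v^*+\gamma_h/2$, which gives
$$Q(S_1,\gamma_{h+2})\subseteq Q(S_0,\gamma_h)\subseteq T(S_0,h),\qquad T(S_1,h)\subseteq Q(S_1,2\gamma_h).$$
In particular, $Q(S_1,\gamma_{h+2})$ lies in $C$. It contains no point of $\mathcal N(C)$, so
$$\vol Q(S_1,\gamma_{h+2})<\delta\vol C\le\beta^{-5D}\vol Q(S_0,\gamma_h)\le\beta^{-5D}\vol T(S_0,h).$$
Shrinking $Q(S_1,2\gamma_h)$ towards the maximizer of $f$ over $P(S_1)$ by the factor $2\beta^2\le\beta^3$ gives a subset of $Q(S_1,\gamma_{h+2})$. Therefore
$$\vol T(S_1,h)\le\beta^{3D}\vol Q(S_1,\gamma_{h+2})\le\beta^{-2D}\vol T(S_0,h).$$
So every safe failure lowers $\Phi$ by at least $2$, and $2n_4\le G+n_1+n_2$.

Combining this with $n_2\le h_0+n_4$ gives $n_4\le G+h_0+n_1$. The total number of phases is then
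$$n_1+n_2+n_3+n_4\le2n_1+h_0+2n_4\le4U+3h_0+2G<J,$$
a contradiction.
\end{proof}

When $v(S)=v^*$, the maximizer of $f$ over $P(S)$ is a vertex of value $v^*$, so it equals $u^*$. One run thus fails with probability at most $0.03$, and the two runs together fail with probability at most $0.06$. This proves our upper bound.

\begin{theorem}\label{thm:upper}
For all $k,d,L$ and $n\ge2$, there is a randomized protocol that solves the optimization problem exactly, with probability at least $0.9$ and with cost
$$O\big(kd^{5/2}(L+\log(nd))\log n+d^3L\log^2n\big).$$
\end{theorem}

Theorem~\ref{thm:upper} concerns communication only. The lists $\mathcal N(C)$ have exponential size, and we make no claim about running time.

\section{Conclusion}\label{sec:conc}

For $L\ge\log d$, sites that hold $\Theta(d)$ constraints each need $\Theta(kd^2L)$ bits to solve their linear program, or even to decide its feasibility. Randomization and interaction save at most a constant factor over sending the whole input.

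When the sites hold many more constraints, the complexity lies between $\Omega(kd^2L)$ and $\tilde O(kd^{5/2}L+d^3L)$, and its exact order remains open. A larger lower bound would need a different kind of hard instance. In ours, one site knows the only candidate solution and can send it to all the others with $O(kd^2L)$ bits, however large $n$ is. A smaller upper bound would follow from a cheaper way to keep the sites informed of the shape of the current cap.

Our hard instances are exponentially ill-conditioned. It is also open whether the $\tilde O(kd^{3/2}L+d^2L)$ bound of \cite{GLPSWY24} is optimal for well-conditioned programs.

\end{document}
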